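\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Mennicke symbols, $K$-cohomology and the Gersten complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a smooth algebra of dimension $d\geq 2$ over a field. We give an elementary proof of Fasel's theorem identifying the universal Mennicke symbol $MS_{d+1}(A)$ with $H^d(A,K_{d+1})$. The proof uses the Gersten resolution and prime avoidance in place of $\A^1$-homotopy theory and quadratic forms. It needs no hypothesis on the field.
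\end{abstract}

\maketitle

\section*{Introduction}

Mennicke symbols are multiplicative invariants of unimodular rows. Over a Dedekind ring they amount to reciprocity laws (\cite{BMS}), and the universal one is the cokernel of the tame symbol (\cite[\S13]{Milnor}). Fasel found the analogue in higher dimension: for a smooth algebra $A$ of dimension $d$ over a perfect field of characteristic not $2$, there is an isomorphism
$$\Psi:MS_{d+1}(A)\to H^d(A,K_{d+1}).$$
This is announced for $d\geq2$ and proved for $d\geq 3$ in \cite[Theorem 1.4]{Fasel}. We prove it here for all $d\geq 2$ and over any field, by constructing the inverse of $\Psi$ directly.

Fasel deduces the theorem from his computation of the universal weak Mennicke symbol (\cite[Theorem 4.9]{Orbits}). The deduction is short, but that computation rests on deep results. It uses the homotopy invariance of elementary orbits, the comparison of naive and genuine $\A^1$-homotopy classes, and Morel's determination of the first nontrivial homotopy sheaf of $\A^{d+1}-\{0\}$ (\cite{Morel}). The Milnor conjecture enters in the description of this sheaf by quadratic forms. The comparison of homotopy classes has since been simplified (\cite{AHW}, see also \cite{Lerbet}), but we know of no earlier proof of the theorem that avoids $\A^1$-homotopy theory.

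We use none of these results. Apart from commutative algebra, we quote two standard facts. The first is the Gersten resolution, which is also how $H^d(A,K_{d+1})$ is computed in \cite{Fasel}. The second is the commutativity of intersection with divisors, which serves only to define $\Psi$.

The group $H^d(A,K_{d+1})$ is generated by units of residue fields at closed points, with relations given by tame symbols on curves. A direct comparison with unimodular rows meets two obstacles: complete intersections may be nonreduced, and curves may be singular. We remove both by one device. We split a symbol into local components, observe that each component yields a symbol of the same kind in codimension one less, and conclude by induction and the exactness of the local Gersten complex.

Several ingredients have a history. Reciprocity laws and Mennicke symbols on regular rings of any dimension were introduced by Suslin (\cite{Suslin}). His point of view is the closest to ours, and we claim no novelty for the passage from reciprocity laws to symbols. The elementary proof that $\Psi$ is onto is that of \cite[Proposition 4.3]{Orbits}. The local components of Section \ref{coprime} are modelled on the local symbols of Rosenlicht and Serre (\cite[Chapter III]{Serre}), and Lemma \ref{near} uses an identity of Dennis--Stein type (\cite{DS}). For smooth curves, generation by symbols with disjoint supports goes back to Bass and Tate; see also \cite[\S7]{KY}. We do not treat the Bass--Kubota theorem for surfaces, which is a separate result of \cite{Fasel}.

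Section \ref{symbols} collects the definitions and constructs $\Psi$. In Section \ref{coprime} we reduce the relations in $K$-cohomology to those coming from pairwise coprime functions. The comparison theorem is proved in Section \ref{comp}.

\subsection*{Conventions}
Throughout, $A$ is a smooth algebra of finite type and of dimension $d\geq2$ over a field $k$, and $X=\Spec A$. The set of primes of height $j$ is $X^{(j)}$, and the unit ideal has infinite height. We write $\ell$ for length and $K_m$ for Milnor $K$-theory. Prime avoidance is used in the following form: if an ideal $I$ is contained in none of finitely many primes, then every coset $a+I$ has an element outside all of them.

\section{Symbols and cycles}\label{symbols}

This section introduces the two groups to be compared and the map between them.

\subsection{Rows}

Let $U_j$ be the set of rows $f=(f_1,\ldots,f_j)\in A^j$ generating an ideal $(f)$ of height at least $j$. Thus $U_0$ consists of the empty row, and $U_{d+1}$ is the set $Um_{d+1}(A)$ of unimodular rows. For $f\in U_j$, all associated primes of $(f)$ have height $j$, because $A$ is Cohen--Macaulay. Hence the total ring of fractions of $A/(f)$ is
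$$Q(f)=\prod_{\p\in X^{(j)},\ \p\supset (f)}A_\p/(f).$$
Moreover, $(f,a)\in U_{j+1}$ exactly when $a$ is a nonzerodivisor modulo $(f)$.

\begin{lem}\label{position}
\begin{enumerate}[(a)]
\item If $(f,a)\in U_{j+1}$, one can achieve $f\in U_j$ by adding multiples of $a$ to the entries of $f$.
\item If $\q\in X^{(j)}$, some $f\in U_j$ generates $\q A_\q$. If $j\geq1$ and $\p$ is a prime not containing $\q$, one can take $f_1\notin\p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Move each $f_i$ in turn outside those minimal primes of $(f_1,\ldots,f_{i-1})$ which do not contain $a$. A prime containing $(f)$ but not $a$ then has height at least $j$. A prime containing both has height at least $j+1$.

(b) Start with a regular system of parameters of $A_\q$ lying in $A$. Change each $f_i$ in turn modulo $\q^2$, so that it avoids $\p$ and the minimal primes of $(f_1,\ldots,f_{i-1})$. The latter have height less than $j$, so they do not contain $\q$.
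\end{proof}

\subsection{Mennicke symbols}

A Mennicke symbol of length $d+1$ is a map from $Um_{d+1}(A)$ to a group which is trivial on $(1,0,\ldots,0)$, constant on the orbits of $E_{d+1}(A)$, and multiplicative in the first entry. The universal one is denoted by $ms:Um_{d+1}(A)\to MS_{d+1}(A)$. The next lemma is classical, and its proof is the Mennicke--Newman argument (see \cite[\S3]{vdK}).

\begin{lem}\label{abelian}
The map $ms$ is invariant under permutations of the entries, and $MS_{d+1}(A)$ is abelian.
\end{lem}

\begin{proof}
A row with first entry $-1$ lies in the orbit of $(1,0,\ldots,0)$, so changing the sign of the first entry does not affect $ms$. Since $(a,b)\mapsto(-b,a)$ is elementary, $ms$ is symmetric.

Take unimodular rows $(f,a)$ and $(g,b)$. By Lemma \ref{position}, we may assume that $V(f)$ is finite. Adding a multiple of $b$ to $g_1$, we get $(f)+(g)=A$. Changing $a$ modulo $(f)$ and $b$ modulo $(g)$, we then get $a+b=1$. With $h=bf+ag$, the two rows are equivalent to $(h,a)$ and $(h,b)$. The product of their symbols in either order is $ms(h,ab)$.
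\end{proof}

Our induction involves shorter rows as well. For $j\geq 1$, a \emph{generalized symbol of length $j$} is a map $\mu$ from $U_j$ to an abelian group $G$ such that, for rows in $U_j$:
\begin{enumerate}[s1.]
\item $\mu$ is invariant under permutations of the entries;
\item $\mu(f,a)=\mu(f,b)$ if $a\equiv b$ modulo $(f)$;
\item $\mu(f,ab)=\mu(f,a)+\mu(f,b)$.
\end{enumerate}
For $j=d+1$, these are just the Mennicke symbols with values in $G$.

\subsection{Cohomology}

Put $C^j_m=\bigoplus_{\q\in X^{(j)}}K_m(k(\q))$, and write $\{a_1,\ldots,a_m\}_\q$ for a symbol in the summand indexed by $\q$. Residues and norms define maps $\partial:C^j_m\to C^{j+1}_{m-1}$ with $\partial\partial=0$ (\cite{Kato}, \cite[\S\S2--3]{Rost}). Elements in the image of $\partial$ are called \emph{boundaries}.

The component $\partial_\p$ of $\partial$ at $\p\in X^{(j+1)}$ vanishes on the summands with $\q\not\subset\p$. If $\q\subset\p$ and $O=(A/\q)_\p$, then
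\begin{equation}\label{residue}
\partial_\p\{a,u_2,\ldots,u_m\}_\q=\ell(O/a)\,\{u_2,\ldots,u_m\}_\p\qquad(0\neq a\in O,\ u_i\in O^\times).
\end{equation}

As in \cite{Fasel}, $H^d(A,K_{d+1})$ is the Zariski cohomology of $X$ with coefficients in the unramified Milnor $K$-sheaf. We need the Gersten resolution in the following form (\cite[Theorem 6.1 and Corollary 6.5]{Rost}). Part (b) expresses the exactness in degree $j$ of the Gersten complex of $A_\p$.

\begin{thm}\label{gersten}
\begin{enumerate}[(a)]
\item $H^d(A,K_{d+1})=C^d_1/\partial C^{d-1}_2$.
\item Let $j,m\geq1$ and $\p\in X^{(j+1)}$. The kernel of $\partial_\p:C^j_m\to K_{m-1}(k(\p))$ is generated by the boundaries and the summands with $\q\not\subset\p$.
\end{enumerate}
\end{thm}

For a cycle $z=\sum n_\q[\q]\in C^j_0$ and functions $a_i$ which are nonzero on its components, set $z\cdot\{a_1,\ldots,a_m\}=\sum n_\q\{a_1,\ldots,a_m\}_\q$. A row $f\in U_j$ has a cycle $[f]=\sum_{\q\in X^{(j)}}\ell(A_\q/(f))[\q]$. If $a$ is a nonzerodivisor modulo $(f)$, the length formula \cite[Lemma A.2.7]{Fulton} reads
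\begin{equation}\label{length}
\partial([f]\cdot\{a\})=[f,a].
\end{equation}
If $b$ is another nonzerodivisor and $(f,a,b)\in U_{j+2}$, then \eqref{residue} and \eqref{length} give
\begin{equation}\label{tame}
\partial([f]\cdot\{a,b\})=[f,a]\cdot\{b\}-[f,b]\cdot\{a\}.
\end{equation}

\subsection{The class of a unimodular row}

\begin{lem}\label{psi}
There is a unique homomorphism $\Psi:MS_{d+1}(A)\to H^d(A,K_{d+1})$ such that $\Psi(ms(f,a))=[f]\cdot\{a\}$ whenever $f\in U_d$. It is surjective.
\end{lem}

\begin{proof}
Uniqueness follows from Lemma \ref{position}(a). Let $b\in A$ act on cycles by sending $[\q]$ to the divisor $\partial\{b\}_\q$ if $b\notin\q$, and to $0$ otherwise. This is intersection with a principal divisor. For any $f\in A^d$, applying $f_1,\ldots,f_d$ successively to $[X]$ gives a zero-cycle $z(f)$ on $V(f)$. Its class in $CH_0(V(f))$ does not depend on the order of the $f_i$ (\cite[\S2.3 and Corollary 2.4.2]{Fulton}). If $f\in U_d$, then $f$ is a regular sequence at each of its zeros, and the length formula gives $z(f)=[f]$.

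For any unimodular row $(f,a)$, let $\psi(f,a)$ be the class of $z(f)\cdot\{a\}$ in $H^d(A,K_{d+1})$. Properties s2 and s3 are clear. If $g$ is a nonzero rational function on an integral curve in $V(f)$, then $\dv(g)\cdot\{a\}=\partial\{g,a\}$. Hence $\psi$ is symmetric in the $f_i$.

It remains to exchange $a$ and $b=f_d$. Consider a curve occurring in the cycle obtained by applying $f_1,\ldots,f_{d-1}$ to $[X]$. On this curve $a$ and $b$ are comaximal. If both are nonzero, the contributions for the two orders differ by $\partial\{a,b\}$. If one is zero, the other is a unit, and both contributions vanish. So $\psi$ is a Mennicke symbol, and it induces $\Psi$.

Given $\m\in X^{(d)}$ and $u\in k(\m)^\times$, choose $f\in U_d$ generating $\m A_\m$. Choose $a\in A$ with value $u$ at $\m$ and value $1$ at the other zeros of $f$. Then $\psi(f,a)=\{u\}_\m$, so $\Psi$ is onto.
\end{proof}

\begin{rem}
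Up to the choice of a sign, this is the map of \cite{Fasel}. That map pulls back a generator of $H^d(\A^{d+1}-\{0\},K_{d+1})\simeq\Z$, which is represented by the function $x_{d+1}$ on the axis $x_1=\cdots=x_d=0$. For $f\in U_d$, the morphism $f:X\to\A^d$ is flat along $V(f)$, so the pull-back along $(f,a)$ is $[f]\cdot\{a\}$.
\end{rem}

\section{Coprime symbols}\label{coprime}

Formula \eqref{tame} only accounts for tame symbols of functions without common zeros. The aim of this section is to show that these suffice, even on singular subvarieties.

\subsection{Local components}

Let $R$ be a noetherian domain with fraction field $Q$, and let $m\geq2$. By a \emph{point} of $R$ we mean a prime $x$ of height one, and we put $\m_x=xR_x$. \emph{If $m\geq3$, we assume that the residue fields of all points are infinite.} Elements of $Q$ prescribed at finitely many points can be approximated simultaneously, modulo any powers of the $\m_x$. To see this, clear denominators and use the Chinese remainder theorem in the semilocal ring of these points.

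For $g=(g_1,\ldots,g_m)\in(Q^\times)^m$, let $B(g)$ be the finite set of points $x$ such that at least two of the $g_i$ lie outside $R_x^\times$. We call $g$, and its symbol $\{g\}\in K_m(Q)$, \emph{coprime} if $g\in R^m$ and $B(g)=\emptyset$.

For a set $S$ of points, let $L_S\subset K_m(Q)$ be the subgroup generated by the $\{g\}$ with $B(g)\subset S$. It is already generated by those with $g\in R^m$. Indeed, by prime avoidance we can write $g_1=a/b$ with $a,b\in R$ invertible at the finitely many points where $g_1$ is a unit and some other entry is not. Replacing $g_1$ by $a$ or by $b$ does not enlarge $B(g)$, and we treat the other entries in turn. In particular, $L_\emptyset$ is generated by the coprime symbols.

Expanding the Steinberg relation $\{a/(a+b),b/(a+b)\}=0$ gives
\begin{equation}\label{steinberg}
\{a,b\}=\{a+b,-b/a\}\qquad(a,\,b,\,a+b\in Q^\times).
\end{equation}

\begin{lem}\label{near}
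Let $g=(u,g_2,\ldots,g_m)\in(Q^\times)^m$, with $g_i\in R_x$ and $u\in1+g_2\cdots g_m\m_x$. Then $\{g\}\in L_{B(g)-\{x\}}$.
\end{lem}

\begin{proof}
We use induction on the number of $g_i$ in $\m_x$. If there is at most one, then $x\notin B(g)$. Otherwise $m\geq3$, and we may assume that $g_2\in\m_x$ and $u\neq1$. For $y\in Q-\{0,1\}$, put
$$v=u+y(1-u)=1-(1-u)(1-y),\qquad w=u(y-1)/y.$$
If $v\neq0$, then \eqref{steinberg} and the relation $\{v,1-u\}=-\{v,1-y\}$ give
$$\{u,y\}=\{u,y(1-u)\}=\{v,-y(1-u)/u\}=-\{v,w\}.$$
Therefore
\begin{equation}\label{split}
\{g\}=\{u,g_2y,g_3,\ldots,g_m\}+\{v,w,g_3,\ldots,g_m\}.
\end{equation}
Let $S$ be the set of points where some entry of $g$ is not a unit. By approximation, choose $y$ such that:
\begin{enumerate}[(i)]
\item $g_2y$ is a unit at $x$;
\item $y$ and $v$ are units at the other points where $u$ or $g_2$ is not a unit (take $y$ close to $1$ there);
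\item $y$, $y-1$ and $v$ are units at the remaining points of $S$ (this excludes at most three residues).
\end{enumerate}
Write $y=a/b$ with $a,b\in R$. Changing $a$ modulo a high power of the product of the primes in $S$, we may assume that no point outside $S$ contains both $a$ and $b$.

At a point outside $S$, the element $w=u(a-b)/a$ is a unit unless $a$ or $a-b$ vanishes. In those cases $y\equiv0$ or $1$, so $v\equiv u$ or $1$ is a unit. Together with (ii) and (iii), this shows that the sets $B$ of both tuples on the right of \eqref{split} are contained in $B(g)$. At $x$, the elements $g_2y$ and $w$ are units, and $v\in1+g_3\cdots g_m\m_x$; in particular $v\neq 0$. The induction hypothesis thus applies to both tuples.
\end{proof}

\begin{prop}\label{local}
Let $\delta:K_m(Q)\to G$ be a homomorphism of abelian groups vanishing on the coprime symbols. There are homomorphisms $\delta_x:K_m(Q)\to G$, one for each point $x$, such that:
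\begin{enumerate}[(a)]
\item $\delta_x\{g\}=0$ if $x\notin B(g)$;
\item $\delta_x\{g\}=\delta_x\{g'\}$ if $g,g'\in (R-\{0\})^m$ are congruent modulo $g_1\cdots g_m\m_x$;
\item $\delta=\sum_x\delta_x$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $x$ and let $g\in(R-\{0\})^m$. Call $g'\in R^m$ an \emph{approximation} of $g$ if $g'\equiv g$ modulo $g_1\cdots g_m\m_x$ and $B(g')\subset\{x\}$. Each $g_i'/g_i$ is then a unit at $x$. Choosing the entries in turn by prime avoidance, we find approximations which are as close to $g$ as we like, and whose entries avoid any given finite set of other points. Set
$$\delta_x(g)=\delta\{g'\}.$$
Given two approximations, take a third whose entries avoid all zeros of their entries other than $x$. We can pass from either of the first two to the third through approximations, changing one entry at a time. By Lemma \ref{near}, each step changes the symbol by an element of $L_\emptyset$. So $\delta_x(g)$ is well defined, and it satisfies (b).

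The function $\delta_x$ is antisymmetric. It is multiplicative in each entry, as one sees by approximating two factors separately. It therefore extends to an antisymmetric multilinear function on $(Q^\times)^m$.

To check the Steinberg relation, fix nonzero $g_3,\ldots,g_m\in R$ and write $\langle a,b\rangle=\delta_x(a,b,g_3,\ldots,g_m)$. Let $a$, $b$ and $s=a+b$ be nonzero elements of $R$. Choose $a',b'$ close to $a,b$ at $x$, with no common zero elsewhere. Then no two of $a'$, $b'$, $a'+b'$ have a common zero other than $x$. Approximate the $g_i$ away from the zeros of these three elements. Now \eqref{steinberg} gives $\langle a,b\rangle=\langle s,-b\rangle-\langle s,a\rangle$, and so $\langle a/s,b/s\rangle=\langle s,-s\rangle$. In other words,
$$\langle y,1-y\rangle=\langle s,-s\rangle\qquad\text{if } y\in Q-\{0,1\},\ s\in R-\{0\},\ sy\in R.$$
Taking $y\in R$ shows that the right side is independent of $s$, so it equals $\langle1,-1\rangle=0$. Thus $\delta_x$ is defined on $K_m(Q)$.

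For (a), we may assume that $g\in R^m$, and then its approximations are coprime.

If $g\in R^m$ and $B(g)\subset\{x\}$, then $g$ is its own approximation, so (c) holds on $\{g\}$. It remains to see that the groups $L_{\{x\}}$ and $L_\emptyset$ generate $K_m(Q)$. Let $g\in R^m$ have two distinct points $x,x'\in B(g)$. Both contain $h=g_2\cdots g_m$. Choose $u\in1+h\m_x$ such that $g_1/u\in1+h\m_z$ at every other point $z$ containing $h$. Replacing $g_1$ by $u$ or by $g_1/u$ does not enlarge $B(g)$. By Lemma \ref{near},
$$\{g\}=\{u,g_2,\ldots,g_m\}+\{g_1/u,g_2,\ldots,g_m\}\in L_{B(g)-\{x\}}+L_{B(g)-\{x'\}}.$$
Induction on the size of $B(g)$ finishes the proof.
\end{proof}

\subsection{A vanishing criterion}

We return to $A$. A \emph{coprime symbol} in $C^j_m$ is a coprime symbol of one of the domains $A/\q$, with $\q\in X^{(j)}$. The points of $A/\q$ are the primes $\p\in X^{(j+1)}$ containing $\q$. Only the case $m=2$ of the next result will be used later, but its proof passes through larger $m$.

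\begin{prop}\label{vanishing}
Let $j\geq0$ and $m\geq2$. If $m\geq3$, assume that no prime in $X^{(j+1)}$ is maximal. Then a homomorphism $\delta:C^j_m\to G$ which vanishes on the boundaries and on the coprime symbols is zero.
\end{prop}

\begin{proof}
We may assume that $A$ is a domain, and we use induction on $j$. A nonmaximal prime has an infinite residue field, so Proposition \ref{local} applies to each $A/\q$. It gives $\delta=\sum\delta_\p$, where $\p$ runs over $X^{(j+1)}$ and $\delta_\p:C^j_m\to G$ is zero on the summands with $\q\not\subset\p$. We fix $\p$ and prove that $\delta_\p=0$.

If $j=0$, then $A_\p$ is a discrete valuation ring. So $C^0_m$ is generated by symbols $\{a,u_2,\ldots,u_m\}$ with $u_i\in A_\p^\times$, and $\delta_\p$ kills these by Proposition \ref{local}(a).

Let $j\geq1$. We claim that $\Delta=\delta_\p\partial:C^{j-1}_{m+1}\to G$ vanishes on the coprime symbols. Let $W=A/\mathfrak r$ with $\mathfrak r\in X^{(j-1)}$. We may assume that $\mathfrak r\subset\p$, so that $\p$ has height two in $W$. For a coprime tuple $g=(g_0,\ldots,g_m)$ in $W$, formula \eqref{residue} gives
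\begin{equation}\label{terms}
\partial\{g\}=\sum_{i=0}^m(-1)^i\dv(g_i)\cdot\{g_0,\ldots,\widehat{g_i},\ldots,g_m\}.
\end{equation}

Call $g$ \emph{good} if no height two prime of $W$ other than $\p$ contains three of its entries. In that case $\delta_{\p'}$ kills each term of \eqref{terms} for every $\p'\neq\p$, by Proposition \ref{local}(a). Hence $\Delta\{g\}=\delta\partial\{g\}=0$ for good $g$.

Now let $g$ be any coprime tuple. The ideals $I_i=(g_i,\prod_{l\neq i}g_l)W_\p$ lie in no prime of height one, so there is $N$ with $\p^NW_\p\subset\p I_i$ for all $i$. Consider the coprime tuples $h\equiv g$ modulo $\p^N$. By Nakayama's lemma, they all define the same ideals $I_i$. Proposition \ref{local}(b), applied on the components of $\dv(h_i)$, shows that the value of $\delta_\p$ on the $i$-th term of $\partial\{h\}$ depends only on $h_i$. We can therefore write
\begin{equation}\label{separate}
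\Delta\{h\}=T_0(h_0)+\cdots+T_m(h_m).
\end{equation}
Choose in turn nonzero elements $g_i'\equiv g_i$ modulo $\p^N$ as follows. The element $g_i'$ must avoid the height one primes containing one of $g_0,\ldots,g_m,g_0',\ldots,g_{i-1}'$, and the height two primes other than $\p$ containing two of them. There are finitely many such primes, and none contains $\p^N$. Then $g'$ is good, and so is the tuple $g^{(i)}$ obtained from $g'$ by putting $g_i$ back in position $i$. By \eqref{separate},
$$\Delta\{g\}=\sum_{i=0}^m\Delta\{g^{(i)}\}-m\,\Delta\{g'\}=0,$$
which proves the claim.

The map $\Delta$ also kills boundaries. No prime in $X^{(j)}$ is maximal, since $A$ is an affine domain of dimension greater than $j$. By induction, $\Delta=0$. Theorem \ref{gersten}(b) now shows that $\delta_\p$ vanishes on the kernel of $\partial_\p$. Since $A_\p$ is regular, there is $\q\in X^{(j)}$ such that $O=(A/\q)_\p$ is a discrete valuation ring, say with uniformizer $\pi$. The symbols $\{\pi,u_2,\ldots,u_m\}_\q$ with $u_i\in O^\times$ are killed by $\delta_\p$, and their images under $\partial_\p$ generate $K_{m-1}(k(\p))$. Hence $\delta_\p=0$.
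\end{proof}

\section{The comparison theorem}\label{comp}

We now show that every generalized symbol comes from a reciprocity law, that is, from a homomorphism on $C^j_1$ which kills the tame symbols. The inverse of $\Psi$ is the case of the universal Mennicke symbol.

\subsection{Reciprocity laws}

\begin{prop}\label{reciprocity}
Let $j\geq0$ and let $\mu:U_{j+1}\to G$ be a generalized symbol. There is a homomorphism $\theta:C^j_1\to G$, vanishing on the boundaries, such that
\begin{equation}\label{formula}
\mu(f,a)=\theta([f]\cdot\{a\})\qquad\text{whenever } f\in U_j \text{ and } (f,a)\in U_{j+1}.
\end{equation}
\end{prop}

\begin{proof}
For $f\in U_j$, properties s2 and s3 show that $a\mapsto\mu(f,a)$ extends to a homomorphism $\mu_f:Q(f)^\times\to G$. This settles the case $j=0$. Let $j\geq1$, and assume the result for $j-1$.

\emph{Step 1: construction of $\theta$.} Fix $\p\in X^{(j)}$ and $u\in A_\p^\times$. For $f\in U_j$, let $u_\p\in Q(f)^\times$ have component $u$ at $\p$ and $1$ elsewhere, so that $u_\p=1$ if $(f)\not\subset\p$. Put
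$$\nu(f)=\mu_f(u_\p).$$
Then $\nu$ is a generalized symbol of length $j$. Indeed, each instance of s1--s3 involves at most three rows $f$. Apply the Chinese remainder theorem in the semilocal ring at their minimal primes. It gives $a,b\in A$ outside these primes such that $u_\p=a/b$ in each $Q(f)$. For these rows $\nu(f)=\mu(f,a)-\mu(f,b)$, so the relation follows from those for $\mu$.

By induction there is $\theta':C^{j-1}_1\to G$, vanishing on the boundaries, such that $\nu(g,b)=\theta'([g]\cdot\{b\})$ for $g\in U_{j-1}$ and $(g,b)\in U_j$. We claim that $\theta'$ factors through the surjection $\partial_\p:C^{j-1}_1\to\Z$.

If $j=1$, the kernel of $\partial_\p$ is generated by the nonzerodivisors $b\in A-\p$, and $\nu(b)=0$ for these. If $j\geq2$, let $\q\in X^{(j-1)}$ with $\q\not\subset\p$. Take $g\in U_{j-1}$ generating $\q A_\q$, with $g_1\notin\p$. Then $\theta'([g]\cdot\{b\})=\nu(g,b)=0$ for every nonzerodivisor $b$ modulo $(g)$. These generate $Q(g)^\times$, which has $k(\q)^\times$ as a factor. So $\theta'$ vanishes on $k(\q)^\times$, and the claim follows from Theorem \ref{gersten}(b).

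By the claim and \eqref{length}, there is an element $\theta_\p(u)\in G$ such that
\begin{equation}\label{devissage}
\mu_f(u_\p)=\ell(A_\p/(f))\,\theta_\p(u)
\end{equation}
for all $f=(g,b)\in U_j$ with $g\in U_{j-1}$. Both sides are invariant under elementary operations on $f$, so Lemma \ref{position}(a) extends \eqref{devissage} to all $f\in U_j$. Taking $f$ to generate $\p A_\p$, we see that $\theta_\p$ is a homomorphism which factors through $k(\p)^\times$. Let $\theta=\sum\theta_\p$. Since $a=\prod_\p a_\p$ in $Q(f)^\times$, summing \eqref{devissage} over the minimal primes of $(f)$ gives \eqref{formula}.

\emph{Step 2: $\theta$ vanishes on the boundaries.} We apply Proposition \ref{vanishing} to $\theta\partial:C^{j-1}_2\to G$, which kills boundaries because $\partial\partial=0$. Let $\q\in X^{(j-1)}$ and $R=A/\q$. We must show that $\langle a,b\rangle=\theta\partial\{a,b\}_\q$ vanishes for each coprime pair $(a,b)$ in $R$.

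Choose $g\in U_{j-1}$ generating $\q A_\q$. Write $(g)=\q\cap J$, where $J$ is the intersection of the other primary components, so that $JR\neq0$. We first prove:

\smallskip
$(*)$ \emph{If $(a,b)$ and $(a',b)$ are coprime, and $a-a'\in JR_x$ at every point $x$ containing $b$, then $\langle a,b\rangle=\langle a',b\rangle$.}
\smallskip

After multiplying $a$ and $a'$ by a common element coprime to $b$, we have $a-a'\in JR$. Lift them to $A$ with $a-a'\in J$. Adding the same element of $\q$ to both, we make them avoid the minimal primes of $J$. Lift $b$ so that it avoids the minimal primes of $J$, and those minimal primes of $(g,aa')$ which do not contain $\q$. By coprimality, it also avoids those which do contain $\q$. Now \eqref{tame}, \eqref{formula} and s1 give
$$\theta\partial([g]\cdot\{a,b\})=\mu(g,a,b)-\mu(g,b,a)=0,$$
and the same holds for $a'$. Since $[g]\cdot\{a,b\}-[g]\cdot\{a',b\}=\{a/a',b\}_\q$, this proves $(*)$.

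Given a coprime pair $(a,b)$, take $N\geq1$ with $b^N\in JR_x$ at all points $x$ containing $b$. Choose a nonzero $a'\in a+b^NR$ outside the finitely many points which contain $JR$ but not $b$. Then $(a',b)$ is coprime, and $JR_x=R_x$ at every point $x$ containing $a'$. Applying $(*)$ in each of the two variables, we obtain
$$\langle a,b\rangle=\langle a',b\rangle=\langle a',1\rangle=0.$$
Hence $\theta\partial=0$.
\end{proof}

\subsection{The universal symbol}

\begin{thm}\label{main}
For every smooth algebra $A$ of dimension $d\geq2$ over a field, the homomorphism
$$\Psi:MS_{d+1}(A)\to H^d(A,K_{d+1})$$
is an isomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{abelian}, $ms$ is a generalized symbol of length $d+1$. Proposition \ref{reciprocity} and Theorem \ref{gersten}(a) give a homomorphism $\theta:H^d(A,K_{d+1})\to MS_{d+1}(A)$ with $\theta\Psi(ms(f,a))=ms(f,a)$ whenever $f\in U_d$. These elements generate $MS_{d+1}(A)$ by Lemma \ref{position}(a), so $\Psi$ is injective. It is surjective by Lemma \ref{psi}.
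\end{proof}

\begin{rem}
The inverse is explicit. It sends $\{u\}_\m$ to $ms(f,a)$, where $f\in U_d$ generates $\m A_\m$, and $a$ has value $u$ at $\m$ and value $1$ at the other zeros of $f$.
\end{rem}

\end{document}
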